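\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fl}{{\mathbb F}\ell}
\newcommand{\Fln}{{\mathbb F}\ell_n}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cyc}{cyc}

\title[Murnaghan--Nakayama rule for the cotangent bundle]{A quantum Murnaghan--Nakayama rule\\ for the cotangent bundle of the flag manifold}
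\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the product of a stable class and a tautological class in the equivariant quantum cohomology of the cotangent bundle of the flag manifold. The coefficients are joint cumulants of explicit rational functions on a circle. The rule follows from a formula for multiplication by any squarefree polynomial in the Chern roots, which also covers hook Schur polynomials. One limit gives the quantum Murnaghan--Nakayama rule for the flag manifold, and another gives the rule for Chern--Schwartz--MacPherson classes. We prove the formula by averaging Postnikov's quantum Pieri formula over random points, and we give a version for partial flag manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Murnaghan--Nakayama rule} expands the product of a Schur function and a power sum as a signed sum over rim hooks. Up to factorials, the power sums $p_r(x_1,\dots,x_k)$ in the Chern roots of a tautological bundle are the components of its Chern character. One may therefore ask for such a rule in any cohomology ring of a flag manifold that has a distinguished basis.

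Several rules of this kind are known for the manifold $\Fln$ of complete flags in $\mathbb C^n$. Morrison and Sottile treated ordinary cohomology~\cite{MS}. Fan, Guo, and Xiong replaced Schubert classes by equivariant Chern--Schwartz--MacPherson (CSM) classes of Schubert cells~\cite{FGX}. Benedetti, Bergeron, Colmenarejo, Saliola, and Sottile kept the Schubert basis and passed to quantum cohomology, proving a hook formula and a Murnaghan--Nakayama rule through a study of the quantum $k$-Bruhat order~\cite{BBCSS}. Colmenarejo and Mayers continued that study~\cite{CM}. Recent work on $\Fln$ includes Pieri rules in triple quantum Schubert calculus~\cite{Samuel} and in equivariant quantum $K$-theory~\cite{FGLX,NNS}.

The settings of~\cite{FGX} and~\cite{BBCSS} are two degenerations of one ring, the equivariant quantum cohomology of the cotangent bundle $T^*\Fln$, with the stable basis $\{\St_u\}$ of Maulik and Okounkov~\cite{MO}. Setting $q=0$ gives CSM classes. Sending the weight $\hbar$ of the cotangent fibers to infinity gives quantum Schubert calculus. Multiplication by divisors in this ring was found by Braverman, Maulik, and Okounkov~\cite{BMO} and written in the stable basis by Su~\cite{Su}. Presentations of the ring appear in~\cite{GRTV,LSX}.

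Our main result (Corollary~\ref{C:MN}) is a Murnaghan--Nakayama rule in this ring:
\[
 p_r(x_1,\dots,x_k)*\St_u\ =\ p_r(t_{u([k])})\St_u\ -\ \sum_{B,w}\hbar^{|B|-1}\,\kappa_k(B)\,h_{r+1-|B|}(t_{u(B)})\,\St_w .
\]
Here $B$ is a set of positions meeting both $[k]=\{1,\dots,k\}$ and its complement, $w$ is any permutation that agrees with $u$ outside $B$, and $\kappa_k(B)$ is an explicit nonzero rational function of $q$. In the two earlier rules only single cycles $u^{-1}w$ occur. Here all permutations occur, and $\kappa_k(B)$ is a joint cumulant with one argument for each cycle. The rule is a consequence of a formula for multiplication by $\prod_i(z_i-x_i)$ (Theorem~\ref{T:main}), as is a hook formula (Corollary~\ref{C:hook}).

Our starting point is Postnikov's Pieri formula in the Fomin--Kirillov algebra~\cite{Po}, which we regroup as a sum over permutations. On $\Fln$ the resulting operator is already the one we want. On $T^*\Fln$ it is not: it multiplies by a class that depends on $q$. We remove this dependence by replacing the $z_i$ with random variables and taking the expectation. Our choice of random variables was suggested by the formulas for transfer matrices of spin chains as sums over permutations~\cite{AKLTZ,KLT}, although we use no results from those papers.

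Section~\ref{S:FK} derives the sum over permutations. Section~\ref{S:rule} states the rules and deduces them from Theorem~\ref{T:P}, which is proved in Section~\ref{S:average}. In Section~\ref{S:Toda} we let $\hbar\to\infty$ and recover the hook formula and the main theorem of~\cite{BBCSS}, in equivariant form. We also prove the quantum hook expansion of M\'esz\'aros, Panova, and Postnikov~\cite{MPP}, whose original proof was shown in~\cite[Sect.~3.5]{BBCSS} to have a gap.

Section~\ref{S:partial} treats partial flag manifolds, where we obtain less. There the rule multiplies by a canonical $q$-deformation of the tautological class, and we show that the undeformed class has no rule of the same shape in general. We do not treat other Lie types.

\section{A cycle formula in the Fomin--Kirillov algebra}\label{S:FK}

\subsection{Dunkl elements}
Let $\calE_n$ be the ring generated by elements $\tau_{ij}=-\tau_{ji}$ and central elements $p_{ij}=p_{ji}$, for $i\ne j$ in $[n]$, together with commuting elements $y_1,\dots,y_n$. The relations are, for distinct $i,j,k,l$,
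\begin{equation}\label{E:relations}
\begin{gathered}
 \tau_{ij}^2=p_{ij},\qquad \tau_{ij}\tau_{kl}=\tau_{kl}\tau_{ij},\qquad
 \tau_{ij}\tau_{jk}+\tau_{jk}\tau_{ki}+\tau_{ki}\tau_{ij}=0,\\
 y_i\tau_{ij}=\tau_{ij}y_j,\qquad y_k\tau_{ij}=\tau_{ij}y_k .
\end{gathered}
\end{equation}
Without the $y_i$ this is the multiparameter Fomin--Kirillov algebra~\cite{FK,Po}. Kirillov and Maeno adjoined such elements $y_i$ and extended the Pieri formula to them~\cite{KM}. We prove the version we need in Lemma~\ref{L:equivariant}.

For $i\in N\subseteq[n]$, put $\theta_i^N=\sum_{j\in N\setminus i}\tau_{ij}$. For fixed $N$ these elements commute~\cite{FK,Po}. Since $[y_i,\tau_{ji}]+[\tau_{ij},y_j]=0$, the \emph{Dunkl elements} $\theta_i=y_i+\theta_i^{[n]}$ commute as well. For $I\subseteq[n]$ define
\[
 E_I(\theta)\ =\ \sum_M\ \prod_{\{i,j\}\in M}p_{ij}\prod_{i\in I\setminus\bigcup M}\theta_i ,
\]
the sum over all sets $M$ of disjoint pairs in $I$. These elements are determined by $E_\emptyset=1$ and
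\begin{equation}\label{E:recurrence}
 E_{I\cup a}\ =\ \theta_aE_I+\sum_{b\in I}p_{ab}E_{I\setminus b}\qquad(a\notin I).
\end{equation}

\begin{proposition}[{Postnikov \cite[Thm.~3.1]{Po}}]\label{P:Postnikov}
For $I\subseteq N$ and $r\ge1$,
\[
 \sum_{J\subseteq I,\ |J|=r}E_J(\theta^N)\ =\ \sum\tau_{a_1b_1}\cdots\tau_{a_rb_r},
\]
the sum over distinct $a_1,\dots,a_r\in I$ and over $b_1\le\dots\le b_r$ in $N\setminus I$.
\end{proposition}

For $c\notin A$, let $Z_c(A)$ be the sum of $\tau_{a_1c}\cdots\tau_{a_mc}$ over all orderings $a_1,\dots,a_m$ of $A$, with $Z_c(\emptyset)=1$. The case $r=|I|$ of Proposition~\ref{P:Postnikov} reads
\begin{equation}\label{E:F}
 E_I(\theta^N)\ =\ F_I^N\ :=\ \sum\ \prod_{c\in N\setminus I}Z_c(A_c),
\end{equation}
the sum over all decompositions of $I$ into disjoint, possibly empty, sets $A_c$. The factors commute, as they involve disjoint sets of indices. Write $y_L=\prod_{i\in L}y_i$.

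\begin{lemma}\label{L:equivariant}
We have $E_I(\theta)=\sum_{L\subseteq I}y_L\,F^{[n]\setminus L}_{I\setminus L}$.
\end{lemma}

\begin{proof}
Call the right side $G_I$. We check that it satisfies~\eqref{E:recurrence}. In the term of $\theta_aG_I$ indexed by $L$, write
\[
 \theta_a\ =\ \theta_a^{[n]\setminus L}+y_a+\sum_{b\in L}\tau_{ab}.
\]
The first summand commutes with $y_L$. By~\eqref{E:F} and~\eqref{E:recurrence} for $\theta^{[n]\setminus L}$, its total contribution, added to $\sum_bp_{ab}G_{I\setminus b}$, gives the terms of $G_{I\cup a}$ whose index $L$ omits $a$.

For the other summands, use $\tau_{ab}y_b=-y_a\tau_{ba}$ and rename $L\setminus b$ as $L$. Together they contribute
\[
 \sum_{L\subseteq I}y_ay_L\Bigl(F^{[n]\setminus L}_{I\setminus L}-\sum_{b\in I\setminus L}\tau_{ba}F^{[n]\setminus(L\cup b)}_{I\setminus(L\cup b)}\Bigr).
\]
Since $Z_a(A)=\sum_{b\in A}\tau_{ba}Z_a(A\setminus b)$ for $A\neq\emptyset$, the subtraction removes exactly the terms with $A_a\ne\emptyset$. What remains in the parentheses is $F^{[n]\setminus(L\cup a)}_{I\setminus L}$. These are the other terms of $G_{I\cup a}$.
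\end{proof}

\subsection{The cycle formula}
Let $z_1,\dots,z_n$ be central variables. For $J\subseteq[n]$ define
\[
 D_J(z_1,\dots,z_n)\ =\ \sum_M\ \prod_{\{i,j\}\in M}p_{ij}\prod_{i\in J\setminus\bigcup M}(z_i-\theta_i)
 \ =\ \sum_{I\subseteq J}(-1)^{|I|}E_I(\theta)\prod_{i\in J\setminus I}z_i ,
\]
where $M$ runs over sets of disjoint pairs in $J$. Put $D=D_{[n]}$. For a cycle $\gamma$ of length $m\ge2$ and an element $i$ of its support, put
\[
 \tau_{\gamma,i}\ =\ \tau_{i,\gamma(i)}\,\tau_{i,\gamma^2(i)}\cdots\tau_{i,\gamma^{m-1}(i)} .
\]
We use the same letter for a cycle and its support.

\begin{proposition}\label{P:cycle}
With $\gamma$ running over the nontrivial cycles of $\sigma$,
\[
 D(z_1,\dots,z_n)\ =\ \sum_{\sigma\in S_n}\ \prod_{\sigma(i)=i}(z_i-y_i)\ \prod_{\gamma}\Bigl(\sum_{i\in\gamma}z_i\,\tau_{\gamma,i}\Bigr).
\]
\end{proposition}

\begin{proof}
Expand each $E_I$ by Lemma~\ref{L:equivariant}. The sign $(-1)^{|I|}$ changes each $y_i$ to $-y_i$ and each $\tau_{ac}$ to $\tau_{ca}$. An element $c\notin I$ with an ordering of $A_c$ is the same as a cycle $\gamma$ with a marked element $c$. It contributes $z_c\tau_{\gamma,c}$, or $z_c$ when $A_c=\emptyset$. Each $i\in L$ is a fixed point contributing $-y_i$.
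\end{proof}

\section{A Murnaghan--Nakayama rule for the cotangent bundle}\label{S:rule}

\subsection{Quantum cohomology of $T^*\Fln$}
The diagonal torus of $GL_n$ acts on $T^*\Fln$, and $\mathbb C^*$ scales the fibers. Let $t_1,\dots,t_n,\hbar$ be the equivariant parameters, and put $\KK=\mathbb C(t_1,\dots,t_n,\hbar)$. Let $x_i$ be the first Chern class of $(V_i/V_{i-1})^*$, where $V_\bullet$ is the tautological flag. We choose the signs of the $t_a$ so that $x_i$ restricts to $t_{u(i)}$ at the fixed point $u\in S_n$. Then $\prod_i(z-x_i)=\prod_i(z-t_i)$. For $B\subseteq[n]$, we write $t_{u(B)}$ for the list of variables $t_{u(b)}$ with $b\in B$.

The ring $qH^*(T^*\Fln)$ is a commutative algebra over $\KK[[q]]=\KK[[q_1,\dots,q_{n-1}]]$, with product $*$ and with a basis of \emph{stable classes} $\St_u$, $u\in S_n$. \emph{A polynomial in the $x_i$ always denotes the class formed with the cup product.} Put $\omega_k=x_1+\dots+x_k$ and $q_{i,j}=q_i\cdots q_{j-1}$. The following formula is~\cite[Thm.~3.14]{Su}; see also~\cite[Sect.~3.1]{LSX}, where $\St_u$ is $\mathrm{Stab}_-(u)$ and the divisors have the opposite sign:
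\begin{multline}\label{E:Monk}
 \omega_k*\St_u\ =\ (t_{u(1)}+\dots+t_{u(k)})\St_u\ +\ \hbar\sum_{\substack{i\le k<j\\u(i)<u(j)}}\St_{u(i,j)}\\
 +\ \hbar\sum_{i\le k<j}\frac{q_{i,j}}{1-q_{i,j}}\bigl(\St_u+\St_{u(i,j)}\bigr).
\end{multline}

\subsection{Blocks and their cumulants}
Write $q_i=\xi_i/\xi_{i+1}$, so that $q_{i,j}=\xi_i/\xi_j$. All of our power series converge for $|q_i|<1$. We may therefore regard the $\xi_i$ as complex numbers with $0<|\xi_1|<\dots<|\xi_n|$. For $1\le k<n$, fix a circle $\Gamma_k$ about the origin with radius strictly between $|\xi_k|$ and $|\xi_{k+1}|$. Let $\langle f\rangle_k$ be the mean of $f(\zeta)$ on $\Gamma_k$.

Fix $u,w\in S_n$. For $b\in[n]$ and $C\subseteq[n]$, put
\[
 \varphi_b(\zeta)=\begin{cases}\xi_b/(\xi_b-\zeta)&\text{if }w(b)<u(b),\\ \zeta/(\xi_b-\zeta)&\text{if }w(b)\ge u(b),\end{cases}
 \qquad\qquad \varphi_C=\prod_{b\in C}\varphi_b .
\]
Cycles of $u^{-1}w$ include its fixed points unless we call them nontrivial. A \emph{block} for $(u,w)$ is a union $B$ of cycles of $u^{-1}w$ with $|B|\ge2$. Let $\cyc(B)$ be the number of these cycles, and define
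\begin{equation}\label{E:kappa}
 \kappa_k(B)\ =\ \kappa_k^{u,w}(B)\ =\ \sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{A\in\pi}\langle\varphi_A\rangle_k ,
\end{equation}
the sum over all partitions $\pi$ of $B$ into unions of cycles. This is the \emph{joint cumulant} of the functions $\varphi_C$ on $\Gamma_k$, for $C$ a cycle in $B$.

We use four standard properties of joint cumulants. They are multilinear, and they are additive over independent random vectors. Those with at least two arguments are unchanged when constants are added to the arguments. Finally, the expectation of a product is the sum, over set partitions of the factors, of the products of the cumulants of the parts.

A nonempty union $A$ of cycles contains some $b$ with $w(b)\ge u(b)$, so $\varphi_A(0)=0$. The residue theorem then gives
\begin{equation}\label{E:residue}
 \langle\varphi_A\rangle_k\ =\ -\sum_{i\in A\cap[k]}\ \prod_{b\in A\setminus i}\varphi_b(\xi_i),
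\end{equation}
so $\kappa_k(B)$ is a rational function of $q$.

\begin{lemma}\label{L:kappa}
Each $\kappa_k(B)$ is a power series in $q$ with the following properties.
\begin{enumerate}
\item It is nonzero if and only if $B$ meets both $[k]$ and $[n]\setminus[k]$.
\item Its constant term is $(-1)^{|B\cap[k]|}$ if $B$ is a single cycle on which $w(b)>u(b)$ exactly for $b\le k$. Otherwise its constant term is zero.
\item If $w=u$, then each of its monomials has degree at least $|B|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Gamma_k$ we have $\varphi_b=\mp\sum(\xi_b/\zeta)^{m_b}$. For $b\le k$ the sign is $-$ and the sum is over $m_b\ge0$, omitting $m_b=0$ when $w(b)<u(b)$. For $b>k$ the sign is $+$ and the sum is over $m_b\le0$, omitting $m_b=0$ when $w(b)\ge u(b)$. Hence
\[
 (-1)^{|B\cap[k]|}\kappa_k(B)\ =\ \sum_m\mu(m)\prod_{b\in B}\xi_b^{m_b},
\]
the sum over such vectors $m$ with $\sum_b m_b=0$. Here $\mu(m)$ is the sum of $(-1)^{|\pi|-1}(|\pi|-1)!$ over those $\pi$ in~\eqref{E:kappa} for which $m$ sums to zero on each part. The product $\prod\xi_b^{m_b}$ is a monomial in $q$ of degree $\sum_b|m_b|\,|b-k-\frac12|$.

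We have $\mu(0)=1$ if $\cyc(B)=1$ and $\mu(0)=0$ otherwise, which gives (2). If $B$ lies on one side of $k$, then only $m=0$ could occur, and (2) shows that $\kappa_k(B)=0$. If $B$ meets both sides, choose $m$ with the required signs and total zero, and with nonzero sum on every nonempty proper subset of $B$. Then $\mu(m)=1$, which proves (1).

If $w=u$, the cumulant has $|B|\ge2$ arguments $\varphi_b$, and we may delete their constant terms. Only vectors with every $m_b\ne0$ then occur, which gives (3).
\end{proof}

\subsection{The Murnaghan--Nakayama rule for $qH^*(T^*\Fln)$}
A \emph{block system} for $(u,w)$ is a set $\calB$ of disjoint blocks whose union contains every position at which $u$ and $w$ differ. For $\eps=\pm1$, define a linear operator $P_\eps$ by
\begin{equation}\label{E:P}
 P_\eps\St_u=\sum_{w,\calB}\ \prod_{i\notin\bigcup\calB}(z_i-t_{u(i)})\prod_{B\in\calB}\Bigl(\eps^{\cyc(B)-1}\hbar^{|B|-1}\sum_{k=1}^{n-1}(z_{k+1}-z_k)\,\kappa_k(B)\Bigr)\St_w ,
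\end{equation}
the sum over all $w\in S_n$ and all block systems $\calB$ for $(u,w)$. The operator $P_-$ is needed only in Section~\ref{S:partial}.

\begin{theorem}\label{T:main}
In $qH^*(T^*\Fln)$, quantum multiplication by the class $\prod_{i=1}^n(z_i-x_i)$ is the operator $P_+$.
\end{theorem}

The proof uses Theorem~\ref{T:P} from the next section.

\begin{proof}
Write $1=\sum a_u\St_u$ with $a_u\in\KK$. The product $\omega_k*1=\omega_k$ does not involve $q$, so the coefficient of $q_k$ in~\eqref{E:Monk} gives $a_u+a_{u(k,k+1)}=0$. Thus $1$ is a multiple of $\sum_u(-1)^{\ell(u)}\St_u$, where $\ell$ denotes length.

By Theorem~\ref{T:P}(1), $P_+$ is quantum multiplication by $P_+(1)$. By Theorem~\ref{T:P}(3), this class is independent of $q$. It therefore equals its value at $q=0$, which is $\prod_i(z_i-x_i)$ by Theorem~\ref{T:P}(2).
\end{proof}

Now set $z_i=z'$ for $i\le k$ and $z_i=z$ for $i>k$, and divide by $\prod_i(z-x_i)=\prod_i(z-t_i)$. Writing $U=\bigcup\calB$, we obtain
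\begin{equation}\label{E:ratio}
 \Bigl(\prod_{i\le k}\frac{z'-x_i}{z-x_i}\Bigr)*\St_u\ =\ \sum_{w,\calB}\frac{\prod_{i\in[k]\setminus U}(z'-t_{u(i)})}{\prod_{i\in[k]\cup U}(z-t_{u(i)})}\prod_{B\in\calB}\Bigl((z-z')\,\hbar^{|B|-1}\kappa_k(B)\Bigr)\St_w .
\end{equation}

\begin{corollary}[Hook formula]\label{C:hook}
Let $\lambda=(b,1^{a-1})$ with $a,b\ge1$. Then
\[
 s_\lambda(x_1,\dots,x_k)*\St_u\ =\ s_\lambda(t_{u([k])})\St_u\ +\sum_{w,\ \calB\ne\emptyset}H_\lambda(\calB)\prod_{B\in\calB}\Bigl((-1)^{|B\cap[k]|}\hbar^{|B|-1}\kappa_k(B)\Bigr)\St_w .
\]
Here, with $s=|\calB|$, $U=\bigcup\calB$, $A=|U\cap[k]|$, and $A'=|U\setminus[k]|$,
\[
 H_\lambda(\calB)\ =\ \sum_{j=0}^{s-1}\binom{s-1}{j}\,e_{a-A+j}(t_{u([k]\setminus U)})\ h_{b-A'+s-1-j}(t_{u([k]\cup U)}) .
\]
At $t=0$ this is $\binom{s-1}{A-a}$ if $|U|-s=a+b-1$, and it is zero otherwise.
\end{corollary}

\begin{proof}
The identity $e_ah_b=s_{(b+1,1^{a-1})}+s_{(b,1^a)}$ gives
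\begin{equation}\label{E:hookGF}
 \Bigl(\frac z{z'}\Bigr)^k\prod_{i\le k}\frac{z'-x_i}{z-x_i}\ =\ 1+(z'-z)\sum_{a,b\ge1}(-1)^{a-1}s_{(b,1^{a-1})}(x_1,\dots,x_k)\,z'^{-a}z^{-b}.
\end{equation}
Multiply~\eqref{E:ratio} by $(z/z')^k$, subtract $\St_u$, and divide by $z'-z$. The empty block system gives the first term of the formula. Any other system contributes $\prod_B\hbar^{|B|-1}\kappa_k(B)$ times
\[
 (-1)^s(z'-z)^{s-1}z'^{-A}z^{-A'}\sum_{c,d\ge0}(-1)^ce_c(t_{u([k]\setminus U)})\,h_d(t_{u([k]\cup U)})\,z'^{-c}z^{-d}.
\]
The coefficient of $z'^{-a}z^{-b}$ in this series is $(-1)^{a-1}(-1)^AH_\lambda(\calB)$.
\end{proof}

\begin{corollary}[Quantum Murnaghan--Nakayama rule for $T^*\Fln$]\label{C:MN}
For $u\in S_n$, $1\le k<n$, and $r\ge1$,
\[
 p_r(x_1,\dots,x_k)*\St_u\ =\ p_r(t_{u([k])})\St_u\ -\ \sum_{B,w}\hbar^{|B|-1}\,\kappa^{u,w}_k(B)\,h_{r+1-|B|}(t_{u(B)})\,\St_w .
\]
The sum is over all sets $B\subseteq[n]$ with $|B|\le r+1$ that meet both $[k]$ and its complement, and all $w\in S_n$ that agree with $u$ outside $B$. Each summand is nonzero.
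\end{corollary}

\begin{proof}
Differentiate~\eqref{E:ratio} in $z'$ and set $z'=z$. Only systems with at most one block survive, and we get
\[
 \Bigl(\sum_{i\le k}\frac1{z-x_i}\Bigr)*\St_u\ =\ \sum_{i\le k}\frac{\St_u}{z-t_{u(i)}}\ -\ \sum_{B,w}\frac{\hbar^{|B|-1}\kappa_k(B)}{\prod_{i\in B}(z-t_{u(i)})}\,\St_w .
\]
Take the coefficient of $z^{-r-1}$ and apply Lemma~\ref{L:kappa}(1).
\end{proof}

By Lemma~\ref{L:kappa}(2), setting $q=0$ leaves a sum over single cycles with signs $(-1)^{|B\cap[k]|-1}$. This is the rule of~\cite{FGX} for CSM classes.

\begin{example}
Put $g_{ij}=q_{i,j}/(1-q_{i,j})$. When $k=1$, only the one-part partition contributes to~\eqref{E:kappa}, so for $1\in B$ we have $\kappa_1(B)=-\prod_{b\in B\setminus1}\varphi_b(\xi_1)$. For instance, the coefficient of $\St_{132}$ in $(x_1^2)*\St_{123}$ is $\hbar^2g_{12}(1+g_{13})$. It comes from $B=\{1,2,3\}$, which contains the fixed position $1$.

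Other partitions first contribute for larger $k$. Let $n=4$, $k=2$, $w=u$, and $B=[4]$. After deleting constant terms, the mean of the product of the four $\varphi_b$ is $g_{13}g_{24}(1+g_{14}+g_{23})$. The cumulant subtracts $g_{13}g_{24}+g_{14}g_{23}$ from this. So at $t=0$ the coefficient of $\St_u$ in $p_3(x_1,x_2)*\St_u$ is
\[
 \hbar^3\bigl(g_{14}g_{23}-g_{13}g_{24}(g_{14}+g_{23})\bigr).
\]
\end{example}

\section{Quantum equals classical on average}\label{S:average}

For $\eps=\pm1$, put $v_\eps=\sum_u(-\eps)^{\ell(u)}\St_u$. This section proves the following.

\begin{theorem}\label{T:P}
Let $\eps=\pm1$.
\begin{enumerate}
\item $P_\eps$ is a polynomial in the $z_i$ and the operators $x_i*$, with coefficients in $\KK[[q]]$.
\item At $q=0$, $P_\eps$ is the cup product with $\prod_i(z_i-x_i)$.
\item The class $P_\eps v_\eps$ is independent of $q$.
\end{enumerate}
\end{theorem}

\subsection{Operators on the stable basis}
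For $i\ne j$, let $m\in\{i,j\}$ be the position at which $u$ takes the larger value. Define
\begin{equation}\label{E:action}
 \tau_{ij}\St_u\ =\ \frac{\hbar\,\xi_m}{\xi_j-\xi_i}\,\St_{u(i,j)},\qquad\qquad y_i\St_u\ =\ t_{u(i)}\St_u .
\end{equation}
Put $\eta_i(\zeta)=\zeta/(\xi_i-\zeta)$. Then $\varphi_i=\eta_i+1$ if $w(i)<u(i)$, and $\varphi_i=\eta_i$ otherwise. Also, $\langle\eta_i\rangle_k$ is $-1$ for $i\le k$ and $0$ for $i>k$.

\begin{lemma}\label{L:action}
Let $\gamma$ be a nontrivial cycle and let $w=u\gamma$.
\begin{enumerate}
\item For $i\in\gamma$ we have $\tau_{\gamma,i}\St_u=\hbar^{|\gamma|-1}\prod_{b\in\gamma\setminus i}\varphi_b(\xi_i)\,\St_w$.
\item We have $\sum_{i\in\gamma}\eta_i(\zeta)\,\tau_{\gamma,i}\St_u=\hbar^{|\gamma|-1}\varphi_\gamma(\zeta)\St_w$, and $\sum_{i\in\gamma}\tau_{\gamma,i}=0$.
\item The operators~\eqref{E:action} satisfy~\eqref{E:relations} with $p_{ij}=\hbar^2\xi_i\xi_j/(\xi_i-\xi_j)^2$. Moreover,
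\[
 \omega_k*{}\ =\ \theta_1+\dots+\theta_k+\hbar\sum_{i\le k<j}\frac{q_{i,j}}{1-q_{i,j}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The factors of $\tau_{\gamma,i}$ act from right to left, and together they carry $u$ to $u\gamma$. Each position $b\in\gamma\setminus i$ is used once. When $\tau_{ib}$ acts, position $b$ holds $u(b)$ and position $i$ holds $w(b)$. By~\eqref{E:action}, this step has weight $\hbar\varphi_b(\xi_i)$.

(2) By (1), the first claim says that
\[
 \varphi_\gamma(\zeta)\ =\ \sum_{i\in\gamma}\eta_i(\zeta)\prod_{b\in\gamma\setminus i}\varphi_b(\xi_i).
\]
Both sides are bounded at infinity, vanish at $0$, and have simple poles at the $\xi_i$ with equal residues. So they agree. Now let $\zeta\to\infty$. Each $\eta_i$ tends to $-1$, and $\varphi_\gamma$ tends to $0$ because $w(b)<u(b)$ for some $b\in\gamma$. This gives the second claim.

(3) The three-term relations are the identities $\sum_{i\in\gamma}\tau_{\gamma,i}=0$ for $3$-cycles $\gamma$. The other relations are immediate from~\eqref{E:action}. For $i<j$, the coefficient in~\eqref{E:action} is $\hbar+\hbar q_{i,j}/(1-q_{i,j})$ if $u(i)<u(j)$, and it is $\hbar q_{i,j}/(1-q_{i,j})$ otherwise. Compare this with~\eqref{E:Monk}.
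\end{proof}

Thus $\theta_i$ differs from $x_i*$ by a scalar that vanishes at $q=0$.

\subsection{Averaging}
Choose nonnegative integers $c_1,\dots,c_{n-1}$. For each $k$, choose $c_k$ points uniformly at random on $\Gamma_k$, with all choices independent. Below, $\sum_\zeta$ runs over all of these points and $\EE$ denotes expectation. Put
\[
 \lambda_i\ =\ \eps\hbar\sum_\zeta\eta_i(\zeta),\qquad\qquad
 z_i\ =\ z+\EE\lambda_i\ =\ z-\eps\hbar\,(c_i+\dots+c_{n-1}).
\]
Then $c_k=\eps(z_{k+1}-z_k)/\hbar$. Call a point $(z_1,\dots,z_n)$ of this form \emph{special}. A polynomial in $z_1,\dots,z_n$ that vanishes at all special points is zero, since $z$ and the $c_k$ are arbitrary.

Proposition~\ref{P:cycle} and Lemma~\ref{L:action} give
\begin{equation}\label{E:random}
 D(z+\lambda_1,\dots,z+\lambda_n)\St_u\ =\ \sum_w\Bigl(\prod_CY_C\Bigr)\St_w,\qquad
 Y_C\ =\ \delta_C+\eps\hbar^{|C|}\sum_\zeta\varphi_C(\zeta).
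\end{equation}
Here $C$ runs over all cycles of $u^{-1}w$. We put $\delta_C=z-t_{u(i)}$ if $C=\{i\}$, and $\delta_C=0$ if $C$ is nontrivial.

\begin{lemma}\label{L:average}
At a special point, $P_\eps=\EE\,D(z+\lambda_1,\dots,z+\lambda_n)$.
\end{lemma}

\begin{proof}
Expand $\EE\prod_CY_C$ in cumulants. A part consisting of one fixed point $i$ contributes $\EE Y_{\{i\}}=z_i-t_{u(i)}$. The union of any other part is a block $B$, and the constants $\delta_C$ do not affect its cumulant. By independence, that cumulant is
\[
 \eps^{\cyc(B)}\hbar^{|B|}\sum_kc_k\,\kappa_k(B)\ =\ \eps^{\cyc(B)-1}\hbar^{|B|-1}\sum_k(z_{k+1}-z_k)\,\kappa_k(B).
\]
The result is~\eqref{E:P}.
\end{proof}

We can also take the expectation before applying the cycle formula. For $|I|\ge2$, let $\kappa^\circ_k(I)$ be the value of $\kappa_k(I)$ when $w=u$. It is the joint cumulant of the $\eta_i$, $i\in I$, on $\Gamma_k$. Put
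\[
 L_I\ =\ (\eps\hbar)^{|I|-1}\sum_k(z_{k+1}-z_k)\,\kappa_k^\circ(I).
\]

\begin{lemma}\label{L:Giambelli}
For all $z_1,\dots,z_n$,
\[
 P_\eps\ =\ \sum_\calI\Bigl(\prod_{I\in\calI}L_I\Bigr)\,D_{[n]\setminus\bigcup\calI}(z_1,\dots,z_n),
\]
the sum over all sets $\calI$ of disjoint subsets of $[n]$, each of size at least two.
\end{lemma}

\begin{proof}
It suffices to check this at special points. There $z+\lambda_i=z_i+(\lambda_i-\EE\lambda_i)$, so the definition of $D$ gives
\[
 D(z+\lambda_1,\dots,z+\lambda_n)\ =\ \sum_{J\subseteq[n]}\ \prod_{i\in J}(\lambda_i-\EE\lambda_i)\cdot D_{[n]\setminus J}(z_1,\dots,z_n).
\]
The variables $\lambda_i-\EE\lambda_i$ have mean zero. For $|I|\ge2$, the joint cumulant of those with $i\in I$ is $(\eps\hbar)^{|I|}\sum_kc_k\kappa_k^\circ(I)=L_I$. Take expectations and apply Lemma~\ref{L:average}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:P}}
Part (1) follows from Lemmas~\ref{L:Giambelli} and~\ref{L:action}(3). At $q=0$, every $L_I$ vanishes by Lemma~\ref{L:kappa}(3), every $p_{ij}$ vanishes, and $\theta_i$ is the cup product with $x_i$. So Lemma~\ref{L:Giambelli} also gives (2).

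It suffices to prove (3) at special points. Fix $w$, and write $u=w\rho$. We have $(-\eps)^{\ell(u)-\ell(w)}=\prod_C(-\eps)^{|C|-1}$, the product over the cycles $C$ of $\rho$. By~\eqref{E:random}, the coefficient of $\St_w$ in $D(z+\lambda_1,\dots,z+\lambda_n)\,v_\eps$ is therefore $(-\eps)^{\ell(w)}$ times
\[
 \sum_{\rho\in S_n}\ \prod_C\Bigl(\delta_C+(-1)^{|C|-1}(\eps\hbar)^{|C|}\sum_\zeta\varphi_C(\zeta)\Bigr).
\]
Expand the product, so that each cycle chooses either $\delta_C$ or one of the points $\zeta$. Let $B_\zeta$ be the union of the cycles that choose $\zeta$, and collect the terms with given sets $B_\zeta$. The expression becomes
\begin{equation}\label{E:collect}
 \sum_{(B_\zeta)}\ \prod_{i\notin\bigcup B_\zeta}(z-t_{w(i)})\ \prod_\zeta(\eps\hbar)^{|B_\zeta|}\,\Delta_{B_\zeta}(\zeta),
\end{equation}
the sum over all families of disjoint, possibly empty, subsets of $[n]$ indexed by the points. Here $\Delta_\emptyset=1$, and $\Delta_B$ is the signed sum of $\varphi_B$ over all permutations $\rho$ of $B$.

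Let $B\neq\emptyset$, and list it as $b_1,\dots,b_m$ with $w(b_1)<\dots<w(b_m)$. If $\rho(b_r)=b_s$, then $\varphi_{b_r}$ equals $\eta_{b_r}+1$ for $s>r$ and $\eta_{b_r}$ for $s\le r$. Hence
\[
 \Delta_B\ =\ \det\begin{pmatrix}
 \eta_{b_1}&\eta_{b_1}+1&\cdots&\eta_{b_1}+1\\
 \eta_{b_2}&\eta_{b_2}&\cdots&\eta_{b_2}+1\\
 \vdots&\vdots&\ddots&\vdots\\
 \eta_{b_m}&\eta_{b_m}&\cdots&\eta_{b_m}\end{pmatrix}
 \ =\ (-1)^{m-1}\eta_{b_m}.
\]
To see the last equality, subtract from each column its predecessor, starting on the right. Column $s\ge2$ becomes the $(s-1)$st unit vector.

So each term of~\eqref{E:collect} contains at most one factor $\eta_b(\zeta)$ for each point $\zeta$, and nothing else in it depends on $q$. The points are independent, and each $\langle\eta_b\rangle_k$ is $0$ or $-1$. The expectation of~\eqref{E:collect} is thus independent of $q$, and Lemma~\ref{L:average} gives (3).\hfill$\Box$

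\section{The limit to the flag manifold}\label{S:Toda}

\subsection{The Toda limit}
Let $qH^*_T\Fln$ be the equivariant quantum cohomology ring of $\Fln$, with Schubert basis $\{\frakS_u\}$. It is a limit of $qH^*(T^*\Fln)$, as explained in~\cite[Sect.~8]{BMO}. We compute the limit of Theorem~\ref{T:main} directly.

Given $u$ and $w$, let $C=\{b_1<\dots<b_m\}$ be a nontrivial cycle of $u^{-1}w$. Its \emph{height} is $h=\#\{b\in C\mid w(b)>u(b)\}$, so $1\le h<m$. Put $C^-=b_h$ and $C^+=b_{h+1}$, and define
\[
 q^{\alpha(C)}\ =\prod_{\substack{b\in C,\ b\le C^-\\ w(b)<u(b)}}\xi_b\ \Big/\prod_{\substack{b\in C,\ b\ge C^+\\ w(b)>u(b)}}\xi_b .
\]
The two products have equally many factors, so this is a monomial in $q$. Monomials of this form also occur in~\cite{FGLX}. Let $q^\alpha=\prod_Cq^{\alpha(C)}$, the product over the nontrivial cycles. Call $w$ \emph{minimal over $u$} if
\begin{equation}\label{E:minimal}
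 \ell(w)+2\deg q^\alpha-\ell(u)\ =\ \sum_C(|C|-1).
\end{equation}

\begin{theorem}\label{T:Toda}
In $qH^*_T\Fln$, writing $h(C)$ for the height of a nontrivial cycle $C$,
\[
 \Bigl(\prod_i(z_i-x_i)\Bigr)*\frakS_u\ =\ \sum_wq^\alpha\prod_{w(i)=u(i)}(z_i-t_{u(i)})\prod_C(-1)^{h(C)}(z_{C^+}-z_{C^-})\ \frakS_w ,
\]
the sum over all $w$ minimal over $u$. This operator is the limit of $P_+$. It equals $D(z_1,\dots,z_n)$ with $\theta_i=x_i*$, with $p_{i,i+1}=q_i$, and with $p_{ij}=0$ for $|i-j|\ge2$.
\end{theorem}

\begin{proof}
Replace each $q_i$ by $q_i/\hbar^2$, use the basis $\hbar^{\ell(u)}\St_u$, and let $\hbar\to\infty$ in the coefficient of each monomial in $q$. For $i<j$ and $w=u(i,j)$, the matrix entry of $\tau_{ij}$ becomes
\[
 \sum_m\hbar^{\,1+\ell(u)-\ell(w)-2m(j-i)}\,q_{i,j}^m ,
\]
where $m\ge0$ if $u(i)<u(j)$ and $m\ge1$ otherwise. No exponent of $\hbar$ is positive. The limit is $1$ if $\ell(w)=\ell(u)+1$, it is $q_{i,j}$ if $\ell(w)=\ell(u)+1-2(j-i)$, and it is $0$ otherwise. By the equivariant quantum Monk formula~\cite{FGP,Mi}, $\theta_i$ tends to $x_i*$ on $qH^*_T\Fln$, where we identify the new basis with $\{\frakS_u\}$.

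The $p_{ij}$ have the stated limits. Lemma~\ref{L:kappa}(3) gives $L_I=O(\hbar^{-1})$, so by Lemma~\ref{L:Giambelli} the operators $P_+$ and $D$ have the same limit $\overline D$. As $v_+$ tends to $\frakS_{\mathrm{id}}=1$, Theorem~\ref{T:P}(3) shows that $\overline D(1)$ is independent of $q$. Setting $q=0$, we conclude that $\overline D$ is quantum multiplication by $\prod_i(z_i-x_i)$.

We evaluate $\overline D$ by Proposition~\ref{P:cycle}. Suppose first that $u^{-1}w$ has a single nontrivial cycle $C=\{b_1<\dots<b_m\}$, of height $h$. For real $s$, put
\[
 d_C(s)\ =\sum_{\substack{b\in C,\ b<s\\w(b)<u(b)}}(s-b)\ +\sum_{\substack{b\in C,\ b>s\\w(b)>u(b)}}(b-s).
\]
This function has slope $j-h$ between $b_j$ and $b_{j+1}$. It attains its minimum, which is $\deg q^{\alpha(C)}$, exactly on the interval $[C^-,C^+]$.

For $i=b_j$, the series $\prod_{b\in C\setminus i}\varphi_b(\xi_i)$ has a unique term of lowest degree. That term has degree $d_C(i)$ and coefficient $(-1)^{j-1}$. For $i=C^\pm$ its monomial is $q^{\alpha(C)}$. The operator $\tau_{C,i}$ has a finite limit, so Lemma~\ref{L:action}(1) gives
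\begin{equation}\label{E:inequality}
 \ell(w)+2d_C(i)-\ell(u)\ \ge\ |C|-1\qquad\text{for all }i\in C,
\end{equation}
and the limit of $\tau_{C,i}$ is nonzero on $\frakS_u$ exactly when equality holds. This can happen only for $i=C^\pm$, and it happens for both or for neither. When it does, the cycle contributes $(-1)^{h-1}(z_{C^-}-z_{C^+})q^{\alpha(C)}$.

In general, apply the cycles one at a time. The inequalities~\eqref{E:inequality} at $i=C^-$ add up to the inequality $\ge$ in~\eqref{E:minimal}. All cycles contribute exactly when equality holds.
\end{proof}

The quantum $k$-Bruhat order $\le_k^q$ of~\cite{BBCSS} is the order on pairs $q^\beta w$ whose covers are given by the limits of the $\tau_{ij}$ with $i\le k<j$. An interval $[u,q^\beta w]_k^q$ is called \emph{minimal} there if its rank $\ell(w)+2\deg q^\beta-\ell(u)$ equals $\sum_C(|C|-1)$.

\begin{corollary}\label{C:recover}
We have $u\le_k^qq^\beta w$ with minimal interval if and only if $w$ is minimal over $u$, $q^\beta=q^\alpha$, and $C^-\le k<C^+$ for every nontrivial cycle $C$. At $t=0$, the limits of Corollaries~\ref{C:hook} and~\ref{C:MN} are Theorem~3.2 and Corollary~3.3 of~\cite{BBCSS}.
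\end{corollary}

\begin{proof}
Specialize the $z_i$ in Theorem~\ref{T:Toda} as in~\eqref{E:ratio}. A cycle $C$ then contributes only if $C^-\le k<C^+$, that is, if $|C\cap[k]|=h(C)$. So Corollaries~\ref{C:hook} and~\ref{C:MN} hold in $qH^*_T\Fln$ with the following changes. The permutation $w$ satisfies the stated conditions, the blocks are the nontrivial cycles, and $\hbar^{|C|-1}\kappa_k(C)$ is replaced by $(-1)^{h(C)}q^{\alpha(C)}$.

At $t=0$, the coefficient of $q^\alpha\frakS_w$ in the hook formula is $\binom{s-1}{A-a}$, where $s$ is the number of nontrivial cycles and $A=\#\{b\mid w(b)>u(b)\}$. The coefficient in the Murnaghan--Nakayama rule is $(-1)^{A-1}$, with $s=1$. These are the coefficients in~\cite{BBCSS}, so only the first assertion remains.

Suppose that $w\ne u$ satisfies the conditions. Taking $a=A$, we see that $q^\alpha\frakS_w$ occurs in $s_\lambda(x_1,\dots,x_k)*\frakS_u$ at $t=0$ for some hook $\lambda$. The Schubert class $s_\lambda$ occurs in a quantum power of $\omega_k$, and all structure constants are nonnegative. Hence $u\le_k^qq^\alpha w$, and the interval is minimal by~\eqref{E:minimal}.

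Conversely, take a saturated chain in a minimal interval $[u,q^\beta w]_k^q$. Let $m_b$ count its quantum covers that involve position $b$. A classical cover raises a value at a position $\le k$ and lowers one at a position $>k$. So $m_b\ge1$ if $b\le k$ and $w(b)<u(b)$, and also if $b>k$ and $w(b)>u(b)$. Therefore
\[
 \deg q^\beta\ =\ \sum_bm_b\,|b-k-\tfrac12|\ \ge\ \sum_Cd_C(k+\tfrac12)\ \ge\ \deg q^\alpha .
\]
Since $\ge$ always holds in~\eqref{E:minimal}, minimality forces equality throughout. This gives all three conditions.
\end{proof}

\subsection{Remarks on the hook expansion of~\cite{MPP}}
Let $\calE_n^q$ be the algebra generated by the $\tau_{ij}$ alone, with $p_{i,i+1}=q_i$ and $p_{ij}=0$ for $|i-j|\ge2$. In this subsection $\theta_i$ means $\theta_i^{[n]}$. Call a word in the $\tau_{ij}$ a \emph{forest} if its letters are the distinct edges of a forest on $[n]$. Let $\lambda$ be a hook that fits in a $k\times(n-k)$ rectangle. At $q=0$, \cite[Thm.~8]{MPP} expresses $s_\lambda(\theta_1,\dots,\theta_k)$ as an explicit nonnegative combination of forests in the $\tau_{ij}$ with $i\le k<j$.

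\begin{proposition}\label{P:MPP}
In $\calE_n^q$, the same combination equals the quantum Schur polynomial $s^q_\lambda$ of~\cite{FGP}, evaluated at the Dunkl elements.
\end{proposition}

\begin{proof}
By~\eqref{E:hookGF}, the class $s_\lambda(x_1,\dots,x_k)\in H^*\Fln$ is an integer combination $\sum_I a_I\prod_{i\in I}x_i$ of squarefree monomials. By Theorem~\ref{T:Toda}, the polynomial $s^q_\lambda-\sum_I a_IE_I$ lies in the ideal of relations of $qH^*\Fln$. That ideal is generated by the sums $\sum_{|J|=r}E_J$ for $1\le r\le n$ (see~\cite{FGP}). These vanish at the Dunkl elements, by Proposition~\ref{P:Postnikov} with $I=N=[n]$. Thus $s^q_\lambda(\theta)=\sum_I a_IF_I^{[n]}$, a combination of forests that does not involve $q$.

Let $\Delta$ be the difference between this combination and the one in~\cite{MPP}, taken in the free algebra. It lies in the ideal of relations for $q=0$. Multiply one of those relations on both sides by words. The resulting words have the same length and their graphs have the same connected components, so either all are forests or none is. For the relation $\tau_{ij}^2=0$, none is. Projecting onto the span of the forests, we see that $\Delta$ lies in the ideal generated by the other relations. These hold in $\calE_n^q$.
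\end{proof}

For arbitrary $p_{ij}$, the analogous assertion fails for the $p$-quantum Schur polynomials defined in~\cite{MPP}. With $n=3$ and $k=1$, that definition gives $s^p_{(2)}=\theta_1^2-p_{12}=\tau_{12}\tau_{13}+\tau_{13}\tau_{12}+p_{13}$, which has the extra term $p_{13}$.

\section{Partial flag manifolds}\label{S:partial}

Let $\bn\subseteq[n-1]$, and let $X$ be the manifold of flags of subspaces with dimensions in $\bn$. Let $W$ be the group generated by the transpositions $(j,j+1)$ with $j\notin\bn$. The stable classes $\St_{[u]}$ of $T^*X$ are indexed by the cosets $[u]=uW$. The quantum parameters are the $q_k$ with $k\in\bn$, and we set $q_j=1$ for $j\notin\bn$.

We use two known facts. First, the stable classes may be signed so that they are, up to a common sign, the homogenized CSM classes of the Schubert cells~\cite{AMSS}. Their sum is then $\pm[X]$, where $[X]$ is the class of the zero section. Second, let $k\in\bn$. After a change of signs of the quantum parameters, $\omega_k*$ differs by a scalar from the operator given by~\eqref{E:Monk} with each $\St_w$ replaced by $\St_{[w]}$; see \cite[Thm.~1.1]{Su} and~\cite[Sect.~7.4]{RTV}.

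The class $[X]$ has nonzero restriction to every fixed point. So it is invertible modulo $q$, and hence in $qH^*(T^*X)$. For each class $f$ there is thus a unique class $\widehat f$ with
\[
 \widehat f*[X]\ =\ f\cdot[X].
\]
The map $f\mapsto\widehat f$ is linear, and $\widehat f\equiv f$ modulo $q$.

\begin{theorem}\label{T:partial}
Suppose that $z_j=z_{j+1}$ for all $j\notin\bn$, and let $f=\prod_i(z_i-x_i)$. Then $\widehat f*\St_{[u]}$ is given by~\eqref{E:P} with $\eps=-1$ and with $\St_w$ replaced by $\St_{[w]}$.

Consequently, for $k\in\bn$, Corollaries~\ref{C:hook} and~\ref{C:MN} hold in $qH^*(T^*X)$ for the classes $\widehat{s_\lambda}$ and $\widehat{p_r}$, with $\kappa_k(B)$ replaced by $(-1)^{\cyc(B)-1}\kappa_k(B)$.
\end{theorem}

\begin{proof}
For $k\in\bn$, put $\Theta_k=\theta_1+\dots+\theta_k$. On $T^*\Fln$, Theorem~\ref{T:P} shows that $P_-$ commutes with each $\Theta_k$ and that $P_-v_-=f\cdot v_-$.

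Under our hypothesis, $P_-$ involves $\kappa_k$ only for $k\in\bn$. The integrals defining $\kappa_k$, and the entries of $\Theta_k$, are holomorphic as long as $|\xi_i|<|\xi_j|$ for all $i\le k<j$. We may therefore set $q_j=1$ for $j\notin\bn$, and both identities persist.

After this specialization, relabeling positions by an element of $W$ does not change the entries of $P_-$ or $\Theta_k$. So these operators descend along the map $\pi\colon\St_u\mapsto\St_{[u]}$. The operator $\Theta_k$ descends to $\omega_k*$, up to a scalar. The divisors $\omega_k$ separate the fixed points of $X$. They therefore generate the cohomology over $\KK$, and hence generate $qH^*(T^*X)$ over $\KK[[q]]$. Since the descended operator $\overline P_-$ commutes with them, it is quantum multiplication by some class.

The class $f$ is a polynomial over $\KK[z_1,\dots,z_n]$ in the $\omega_k$ with $k\in\bn$. The same polynomial works on $\Fln$ and on $X$, as the restrictions to fixed points agree. As $\pi$ intertwines the cup products with these $\omega_k$, we get $\overline P_-\pi(v_-)=f\cdot\pi(v_-)$. Finally $\pi(v_-)=\pm|W|\,[X]$, so $\overline P_-$ is multiplication by $\widehat f$. The last statement follows by linearity, exactly as in Section~\ref{S:rule}.
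\end{proof}

\begin{remark}
In general, $p_r$ itself has no rule of the shape of Corollary~\ref{C:MN}, whatever functions of $q$ replace the cumulants. Take $X=\mathbb P^{n-1}$ with $n\ge4$, and write $x=x_1$, $q=q_1$, and $\St_a=\St_{[u]}$ for $u(1)=a$.

Up to a scalar, the quantum part of $x*$ is $\frac{\hbar q}{1-q}J$, where $J\St_a=\sum_b\St_b$. The CSM class of each cell has integral $1$, so $J(\alpha)=\pm\bigl(\int_X\alpha\bigr)[X]$. Thus $J$ kills $1,x,\dots,x^{n-2}$. As $x*1=x$, the scalar is zero, and it follows that $x*x*x=x^3$.

The coefficient of $\St_a$ in $p_3(x)*\St_a$ is therefore $t_a^3+3\hbar\frac q{1-q}t_a^2+O(\hbar^2)$. In a rule of our shape, the coefficient of $\hbar$ would be a combination of the polynomials $h_2(t_b,t_c)$ with $b<c$. No such combination equals $t_a^2$, because the monomial $t_bt_c$ occurs in only one of them.
\end{remark}

\end{document}
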